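\documentclass[10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\AUT}{\mathscr{A}\mathrm{ut}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Bdl}{\mathrm{s}2\mathscr{V}\mathscr{B}\mathrm{dl}}
\newcommand{\Hc}{\check{\mathrm{H}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sQ}{\mathscr{Q}}
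\title{A short proof of the classification of 2-vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We give an elementary proof of a theorem of Kristel, Ludewig, and Waldorf: if $A$ is a Picard-surjective super algebra, then isomorphism classes of super 2-vector bundles of Morita class $A$ correspond to \v Cech cohomology classes with values in the crossed module $A_0^\times\to\Aut(A)$. The cocycle of a 2-vector bundle is obtained as its system of structure constants in a basis. Bases exist locally because a non-zero determinant stays non-zero nearby. The proof needs no homotopy invariance of bundles, no good covers, and no theory of 2-stacks.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this note is the classification of the super 2-vector bundles introduced by Kristel, Ludewig, and Waldorf \cite{KLW21}. Where a vector bundle has vector spaces glued along linear isomorphisms, a 2-vector bundle has algebras glued along invertible bimodules. The cocycle condition is replaced by an associative product between these bimodules, and the rank is replaced by the Morita class of the algebras.

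Let $A$ be a finite-dimensional super algebra over $\mathbb{R}$ or $\mathbb{C}$. Every even automorphism $\varphi$ gives an invertible bimodule $A_\varphi$, which is $A$ with its right action twisted by $\varphi$. One calls $A$ \emph{Picard-surjective} if, up to isomorphism, there are no other invertible $A$-$A$-bimodules. Let $\AUT(A)$ be the crossed module $i:A_0^\times\to\Aut(A)$, where $i(a)$ is conjugation by the even unit $a$. We prove the main theorem of \cite{KLW21}, which appears below as Theorem~\ref{th:class}.

\begin{maintheorem}
\label{th:main}
For every Picard-surjective super algebra $A$ and every smooth manifold $X$, there is a canonical bijection
\[
\Hc^1(X,\AUT(A))\;\cong\;\mathrm{h}_0\bigl(A\text{-}\Bdl(X)\bigr)
\]
onto the set of isomorphism classes of super 2-vector bundles of Morita class $A$ over $X$.
\end{maintheorem}

Call an even element $m$ of an $A$-$A$-bimodule $M$ a \emph{basis} if both maps $b\mapsto bm$ and $b\mapsto mb$ are bijections $A\to M$. Picard-surjectivity says that every invertible bimodule has a basis. The advantage of this formulation is that being a basis is an \emph{open} condition, although the isomorphism class of the bimodule may change from fibre to fibre in a bundle. Thus, any even smooth section through a basis is a local basis. Once bases $m_{\alpha\beta}$ of the gluing bimodules are chosen, the equations
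\[
m_{\alpha\beta}\,b=\varphi_{\alpha\beta}(b)\,m_{\alpha\beta}
\quad\text{and}\quad
a_{\alpha\beta\gamma}\,m_{\beta\gamma}m_{\alpha\beta}=m_{\alpha\gamma}
\]
define the cocycle $(\varphi,a)$. Apart from linear algebra, we use local sections of submersions and one partition of unity. From \cite{KLW21,KLW22} we take only the bicategory about which the theorem speaks.

The proof in \cite[\S 4.2]{KLW21} constructs a morphism between two presheaves of bicategories. It shows that this morphism is an equivalence over contractible manifolds by trivializing algebra bundles and bimodule bundles there. It then transfers the equivalence to the associated 2-stacks, using good covers and a variant of the plus construction of \cite{NS11}, and finally interchanges the plus construction with the passage to invertible morphisms. None of these steps occurs here. That route also produces an equivalence of 2-stacks, which is not part of Theorem~\ref{th:main} and which we do not discuss.

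Our argument has several precursors. The bijection itself is the one of \cite{KLW21}. After their proof, the authors outline how to extract a cocycle, using the refinement of a hypercover, and our proof of surjectivity takes its steps in the same order. Before them, Pennig \cite{Pen11} classified Morita bundle gerbes for C$^*$-algebras by working with cocycles over good covers. For sheaves of algebras, D'Agnolo and Polesello \cite{DP15} describe algebroids by the same crossed module, and use a condition (``Picard good'') that plays the role of Picard-surjectivity. Reading off a factor system from homogeneous units is classical for group-graded rings \cite{Dad80}; see \cite[\S 5]{MW25} for Fell bundles. The proof of Lemma~\ref{lem:presentation} is modelled on the linking algebra of \cite{BGR77}, and the shrinking of covers in the proof of Theorem~\ref{th:class} is a standard device of \v Cech theory \cite[II.3.8]{God58}. Our contribution is to show that these elementary tools, together with the openness of bases, give a complete proof.

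\section{2-vector bundles}

In this section we fix notation, and then construct the one kind of isomorphism that we need. Algebras and bimodules are finite-dimensional and $\mathbb{Z}_2$-graded, algebras are unital, and automorphisms and intertwiners are even. The symbol $\otimes$ denotes the tensor product over the algebra acting in the middle. Manifolds are Hausdorff and paracompact; a reader who requires second countability should pass to countable subcovers throughout.

\subsection{Objects and isomorphisms}

We recall the definitions of \cite[\S 2]{KLW21}. Algebra bundles are locally trivial. An $\cA$-$\cB$-bimodule bundle is a super vector bundle $\cM$ with fibrewise bimodule structures such that the triple $(\cA,\cM,\cB)$ is locally isomorphic to a constant one. In particular, both actions are smooth. Tensor products are formed fibrewise, with the smooth structure of a quotient bundle. To ensure that they exist, \cite{KLW21} admits only \emph{implementing} bimodules as fibres. This will never restrict us, because all invertible bimodules are implementing; see Appendix~\ref{app} for the definition and a proof.

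\begin{definition}[Super 2-vector bundle]
A \emph{super 2-vector bundle} $\sV$ over $X$ is given by a surjective submersion $\pi:Y\to X$, an algebra bundle $\cA$ over $Y$, an invertible bimodule bundle $\cM$ over $Y\times_XY$ whose fibre $\cM_{y_1,y_2}$ is an $\cA_{y_2}$-$\cA_{y_1}$-bimodule, and an associative product
\[
\mu:\cM_{y_2,y_3}\otimes\cM_{y_1,y_2}\to\cM_{y_1,y_3},\qquad m'\otimes m\mapsto m'm,
\]
which is a smooth invertible intertwiner. It has \emph{Morita class} $A$ if all fibres of $\cA$ are Morita equivalent to $A$.
\end{definition}

From now on we omit the word ``super''. A \emph{1-morphism} $\sP:\sV\to\sV'$ has three ingredients. The first is a surjective submersion $Z\to Y\times_XY'$, written $z\mapsto(y,y')$. The second is a bundle $\cP$ of $\cA'_{y'}$-$\cA_y$-bimodules over $Z$. The third is a smooth invertible intertwiner
\[
\theta_{12}:\cP_{z_2}\otimes\cM_{y_1,y_2}\to\cM'_{y_1',y_2'}\otimes\cP_{z_1}
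\]
over $Z\times_XZ$, which for $z_1,z_2,z_3$ over one point of $X$ satisfies
\begin{equation}
\label{eq:morphism}
\theta_{13}\circ(\id\otimes\mu)=(\mu'\otimes\id)\circ(\id\otimes\theta_{12})\circ(\theta_{23}\otimes\id).
\end{equation}
The identity of $\sV$ has $Z=Y\times_XY$ and $\cP=\cM$, and its $\theta$ is $\mu$ followed by $\mu^{-1}$. To compose $\sP$ with $\sQ:\sV'\to\sV''$, one takes the fibre product of the two manifolds over $Y'$, forms $\cQ\otimes\cP$ there, and applies the two intertwiners $\theta$ in turn.

A \emph{2-morphism} $\sP\Rightarrow\tilde\sP$ is a smooth intertwiner $\cP_z\to\tilde\cP_{\tilde z}$ that commutes with $\theta$ and $\tilde\theta$. It is defined over the fibre product of $Z$ and $\tilde Z$ over $Y\times_XY'$, possibly after pullback along a further surjective submersion. The identity 2-morphism of $\sP$ identifies all fibres $\cP_z$ over a given point $(y,y')$ with each other, and under these identifications 2-morphisms compose fibrewise. Hence a 2-morphism is invertible exactly when its intertwiner is. An \emph{isomorphism} is a 1-morphism that has an inverse up to invertible 2-morphisms.

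\begin{lemma}
\label{lem:fibres}
If $\sP$ is an isomorphism, then every fibre $\cP_z$ is an invertible bimodule.
\end{lemma}

\begin{proof}
Let $z$ lie over $(y,y')$, let $\sQ$ be an inverse, and choose a point $w$ over $(y',y)$ in the manifold of $\sQ$. Then $\cQ_w\otimes\cP_z\cong\cM_{y,y}$ and $\cP_z\otimes\cQ_w\cong\cM'_{y',y'}$ are invertible. So $\cP_z$ has a left and a right inverse.
\end{proof}

\subsection{Change of presentation}

Let $\sV$ be a 2-vector bundle, and let $\sigma:Y'\to Y$ be a smooth map such that $\pi\circ\sigma$ is a surjective submersion. Let $\cB$ be an algebra bundle over $Y'$, and let $\cN$ be an invertible $\sigma^*\cA$-$\cB$-bimodule bundle. Choose an inverse $\bar\cN$ and an invertible intertwiner $\langle\,,\rangle:\cN\otimes\bar\cN\to\sigma^*\cA$. For $p,q,r\in Y'$ over one point of $X$, we set
\[
\cH_{p,q}:=\bar\cN_q\otimes\cM_{\sigma(p),\sigma(q)}\otimes\cN_p
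\]
and define a product $\cH_{q,r}\otimes\cH_{p,q}\to\cH_{p,r}$ by
\[
(\bar n_r\otimes m'\otimes n_q)(\bar n_q\otimes m\otimes n_p):=\bar n_r\otimes m'\langle n_q,\bar n_q\rangle m\otimes n_p .
\]
This is a smooth invertible intertwiner because $\langle\,,\rangle$ and $\mu$ are, and it is associative because $\mu$ is. We obtain a 2-vector bundle with algebra bundle $\cB$ and bimodule bundle $\cH$.

\begin{definition}[Presentation]
A \emph{presentation} of $\sV$ is a 2-vector bundle obtained in this way, where we allow $\cH$ to be replaced by an isomorphic bimodule bundle with the transported product. For $\cB=\cN=\bar\cN=\sigma^*\cA$, paired by multiplication, we get the \emph{restriction} of $\sV$ along $\sigma$.
\end{definition}

\begin{lemma}
\label{lem:presentation}
Every presentation $\sV'$ of $\sV$ is isomorphic to $\sV$.
\end{lemma}

\begin{proof}
Extend the data to $Y\sqcup Y'$ by putting $\sigma=\id$ and $\cB=\cN=\bar\cN=\cA$ over $Y$. The same formulas define $\cH$ and its associative, invertible product for points in either summand. Over $Y$ we recover $\sV$, and over $Y'$ we recover $\sV'$.

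Define $\sP:\sV\to\sV'$ by $Z=Y\times_XY'$, $\cP_{y,p}=\cH_{y,p}$, and
\[
\theta:\cH_{y_2,p_2}\otimes\cH_{y_1,y_2}\longrightarrow\cH_{y_1,p_2}\longrightarrow\cH_{p_1,p_2}\otimes\cH_{y_1,p_1},
\]
the product followed by the inverse of the product. Define $\sQ:\sV'\to\sV$ by exchanging $Y$ and $Y'$. We claim that these are 1-morphisms, and that the products
\[
\cH_{p,\tilde y}\otimes\cH_{y,p}\to\cH_{y,\tilde y}
\quad\text{and}\quad
\cH_{y,\tilde p}\otimes\cH_{p,y}\to\cH_{p,\tilde p}
\]
are 2-morphisms $\sQ\circ\sP\Rightarrow\id_{\sV}$ and $\sP\circ\sQ\Rightarrow\id_{\sV'}$, which are then invertible.

In each of the diagrams to be checked, all vertices are tensor products of fibres of $\cH$ along chains of points with the same start $s$ and the same end $t$. Multiplying all factors identifies every vertex with $\cH_{s,t}$. Every arrow is composed of products of adjacent factors and of their inverses, so by associativity it becomes the identity of $\cH_{s,t}$. Hence the diagrams commute.
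\end{proof}

\section{Classification of 2-vector bundles}

In this section we fix an algebra $A$. We first discuss bases, then express cocycles and coboundaries in terms of bases, and finally prove the theorem.

\subsection{Bases of bimodule bundles}

\begin{definition}[Basis]
A \emph{basis} of an $A$-$A$-bimodule $M$ is an even element $m$ such that $b\mapsto bm$ and $b\mapsto mb$ are bijections $A\to M$. Its \emph{twist} is the automorphism $\varphi$ of $A$ defined by $mb=\varphi(b)m$.
\end{definition}

For example, $1\in A_\varphi$ is a basis with twist $\varphi$. Bases $m\in M$ and $m'\in M'$ with twists $\varphi$ and $\varphi'$ obey the following rules.
\begin{enumerate}[label=(B\arabic*),leftmargin=3em]
\item\label{B1} The bases of $M$ are the elements $am$ with $a\in A_0^\times$, since multiplication by $a\in A_0$ is bijective exactly for units. The twist of $am$ is $i(a)\circ\varphi$.
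\item\label{B2} The maps $n\mapsto m'\otimes n$ and $n'\mapsto n'\otimes m$ are bijections from $M$ and $M'$ onto $M'\otimes M$. Hence $m'\otimes m$ is a basis, and its twist is $\varphi'\circ\varphi$.
\item\label{B3} An intertwiner $M\to M'$ with $m\mapsto m'$ must be the bijection $bm\mapsto bm'$. It exists if and only if $\varphi=\varphi'$.
\end{enumerate}

By an $A$-$A$-bimodule bundle over a manifold $U$ we mean a bimodule bundle whose two algebra bundles are $U\times A$. A \emph{basis} of it is a smooth section $m$ that is a basis in every fibre. Then $b\mapsto bm$ and $b\mapsto mb$ are isomorphisms of vector bundles. So the twist is a smooth map $U\to\Aut(A)$, and \ref{B1}--\ref{B3} hold with smooth maps throughout.

Every smooth map $\varphi:U\to\Aut(A)$ is a twist. Indeed, the fibres $A_{\varphi(x)}$ form a bimodule bundle $\underline A_\varphi$ with basis $1$, which $(\id,\id,\varphi)$ identifies with the constant triple $(A,A,A)$. By \ref{B2} and \ref{B3}, it is invertible with inverse $\underline A_{\varphi^{-1}}$.

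The following lemma is our only use of Picard-surjectivity.

\begin{lemma}
\label{lem:local}
If $A$ is Picard-surjective, then every $A$-$A$-bimodule bundle with invertible fibres has a basis near each point.
\end{lemma}

\begin{proof}
The fibre over a point $x$ is isomorphic to some $A_\varphi$, so it has a basis. Extend this element to an even smooth section $m$ near $x$. The vector bundle morphisms $b\mapsto bm$ and $b\mapsto mb$ are bijective at $x$, hence near $x$.
\end{proof}

\subsection{Cocycles as structure constants}

Let $(U_\alpha)$ be an open cover of $X$, and write $U_{\alpha\beta}=U_\alpha\cap U_\beta$ and so on. A \emph{cocycle} $c=(\varphi,a)$ consists of smooth maps $\varphi_{\alpha\beta}:U_{\alpha\beta}\to\Aut(A)$ and $a_{\alpha\beta\gamma}:U_{\alpha\beta\gamma}\to A_0^\times$ with
\begin{equation}
\label{eq:cocycle}
i(a_{\alpha\beta\gamma})\circ\varphi_{\beta\gamma}\circ\varphi_{\alpha\beta}=\varphi_{\alpha\gamma}
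\quad\text{and}\quad
a_{\alpha\gamma\delta}\,\varphi_{\gamma\delta}(a_{\alpha\beta\gamma})=a_{\alpha\beta\delta}\,a_{\beta\gamma\delta}.
\end{equation}
Cocycles $c$ and $c'$ are \emph{equivalent} if, on some common refinement of their covers, one can find smooth maps $\varepsilon_\alpha:U_\alpha\to\Aut(A)$ and $e_{\alpha\beta}:U_{\alpha\beta}\to A_0^\times$ with
\begin{equation}
\label{eq:coboundary}
i(e_{\alpha\beta})\circ\varepsilon_\beta\circ\varphi_{\alpha\beta}=\varphi'_{\alpha\beta}\circ\varepsilon_\alpha
\quad\text{and}\quad
a'_{\alpha\beta\gamma}\,\varphi'_{\beta\gamma}(e_{\alpha\beta})\,e_{\beta\gamma}=e_{\alpha\gamma}\,\varepsilon_\gamma(a_{\alpha\beta\gamma}).
\end{equation}
The equivalence classes form the set $\Hc^1(X,\AUT(A))$. This is the usual non-abelian \v Cech cohomology, with the conventions spelled out in \cite[\S 4.1]{KLW21}; see also \cite[\S A.3]{NW20}.

\begin{definition}[Structure constants]
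A 2-vector bundle is \emph{standard} if $Y=\coprod_\alpha U_\alpha$ for an open cover of $X$ and $\cA=Y\times A$. It then consists of invertible $A$-$A$-bimodule bundles $\cM_{\alpha\beta}$ over $U_{\alpha\beta}$ and their products. A \emph{basis} of it is a choice of a basis $m_{\alpha\beta}$ of $\cM_{\alpha\beta}$ for every ordered pair of indices. The \emph{structure constants} $(\varphi,a)$ of the basis are defined by
\begin{equation}
\label{eq:constants}
m_{\alpha\beta}\,b=\varphi_{\alpha\beta}(b)\,m_{\alpha\beta}
\quad\text{and}\quad
a_{\alpha\beta\gamma}\,m_{\beta\gamma}m_{\alpha\beta}=m_{\alpha\gamma}.
\end{equation}
\end{definition}

\begin{lemma}
\label{lem:cocycle}
Structure constants form a cocycle. Conversely, every cocycle $c$ is the system of structure constants of a standard 2-vector bundle $\sV_c$ with a basis, which is unique up to invertible intertwiners preserving products and bases.
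\end{lemma}

\begin{proof}
Consider any bimodule bundles $\cM_{\alpha\beta}$ with bases $m_{\alpha\beta}$ and twists $\varphi_{\alpha\beta}$, and any smooth maps $a_{\alpha\beta\gamma}$ to $A_0^\times$. By \ref{B1}--\ref{B3}, an intertwiner $\cM_{\beta\gamma}\otimes\cM_{\alpha\beta}\to\cM_{\alpha\gamma}$ satisfying \eqref{eq:constants} exists if and only if the first equation in \eqref{eq:cocycle} holds, and it is then unique and invertible. In that case,
\[
a_{\alpha\gamma\delta}\,\varphi_{\gamma\delta}(a_{\alpha\beta\gamma})\;m_{\gamma\delta}(m_{\beta\gamma}m_{\alpha\beta})
=m_{\alpha\delta}
=a_{\alpha\beta\delta}\,a_{\beta\gamma\delta}\;(m_{\gamma\delta}m_{\beta\gamma})m_{\alpha\beta}.
\]
Associativity can be tested on the basis $m_{\gamma\delta}\otimes m_{\beta\gamma}\otimes m_{\alpha\beta}$, so it is equivalent to the second equation in \eqref{eq:cocycle}. To obtain $\sV_c$, take $\cM_{\alpha\beta}=\underline A_{\varphi_{\alpha\beta}}$ and $m_{\alpha\beta}=1$. Uniqueness follows from \ref{B3}.
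\end{proof}

Given a standard 2-vector bundle $\sV$ and smooth maps $\varepsilon_\alpha:U_\alpha\to\Aut(A)$, let $\varepsilon^*\sV$ have the same vector bundles and products as $\sV$, with the new actions
\[
b\cdot m\cdot b':=\varepsilon_\beta(b)\,m\,\varepsilon_\alpha(b'),\qquad m\in\cM_{\alpha\beta}.
\]
This is a presentation of $\sV$: take $\sigma=\id$, and over $U_\alpha$ let $\cN$ and $\bar\cN$ be $U_\alpha\times A$ with the right and the left action, respectively, twisted by $\varepsilon_\alpha$, paired by multiplication.

\begin{lemma}
\label{lem:coboundary}
Let $c$ and $c'$ be cocycles on the same cover, and let $\varepsilon$ be given. Then \eqref{eq:coboundary} holds for some $e$ if and only if $\varepsilon^*\sV_{c'}$ has a basis with structure constants $c$.
\end{lemma}

\begin{proof}
We write all formulas with the original actions of $\sV_{c'}$, and denote its basis by $m'$. By \ref{B1}, the bases of $\varepsilon^*\sV_{c'}$ are the families $m_{\alpha\beta}=e_{\alpha\beta}^{-1}m'_{\alpha\beta}$ with $e_{\alpha\beta}:U_{\alpha\beta}\to A_0^\times$ smooth. Such a basis has structure constants $c$ if and only if
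\[
m_{\alpha\beta}\,\varepsilon_\alpha(b)=\varepsilon_\beta(\varphi_{\alpha\beta}(b))\,m_{\alpha\beta}
\quad\text{and}\quad
\varepsilon_\gamma(a_{\alpha\beta\gamma})\,m_{\beta\gamma}m_{\alpha\beta}=m_{\alpha\gamma}.
\]
On the other hand, the equations \eqref{eq:constants} for $m'$ say that
\[
m_{\alpha\beta}\,b=\bigl(i(e_{\alpha\beta})^{-1}\circ\varphi'_{\alpha\beta}\bigr)(b)\,m_{\alpha\beta}
\quad\text{and}\quad
a'_{\alpha\beta\gamma}\,\varphi'_{\beta\gamma}(e_{\alpha\beta})\,e_{\beta\gamma}\,m_{\beta\gamma}m_{\alpha\beta}=e_{\alpha\gamma}\,m_{\alpha\gamma}.
\]
Comparing coefficients shows that the first pair of equations is equivalent to \eqref{eq:coboundary}.
\end{proof}

\subsection{The classification}

\begin{theorem}
\label{th:class}
If $A$ is Picard-surjective, then $c\mapsto\sV_c$ induces a bijection
\[
\Hc^1(X,\AUT(A))\to\mathrm{h}_0\bigl(A\text{-}\Bdl(X)\bigr).
\]
\end{theorem}

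\begin{proof}
\emph{The map is well defined.} Passing to a refinement of the cover of $c$ replaces $\sV_c$ by a restriction. If $c$ and $c'$ satisfy \eqref{eq:coboundary}, then Lemmas~\ref{lem:coboundary} and~\ref{lem:cocycle} identify $\sV_c$ with the presentation $\varepsilon^*\sV_{c'}$ of $\sV_{c'}$. In both cases the isomorphism class is unchanged, by Lemma~\ref{lem:presentation}.

\emph{The map is injective.} Let $\sP:\sV_c\to\sV_{c'}$ be an isomorphism. By Lemmas~\ref{lem:fibres} and~\ref{lem:local}, we can cover $X$ by connected open sets $U_\alpha$ with sections $s_\alpha:U_\alpha\to Z$ such that $s_\alpha^*\cP$ has a basis $p_\alpha$. As $U_\alpha$ is connected, the sections of $Y$ and $Y'$ induced by $s_\alpha$ each land in a single member of the respective cover. Thus $(U_\alpha)$ is a common refinement, and we restrict $c$ and $c'$ to it.

Let $\theta_{\alpha\beta}$ be the pullback of $\theta$ along $(s_\alpha,s_\beta)$, and let $\varepsilon_\alpha$ be the twist of $p_\alpha$. By \ref{B2}, the formula
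\[
\theta_{\alpha\beta}(p_\beta\otimes m)=u(m)\otimes p_\alpha
\]
defines even vector bundle isomorphisms $u:\cM_{\alpha\beta}\to\cM'_{\alpha\beta}$. They satisfy
\[
u(b\,m\,b')=\varepsilon_\beta(b)\,u(m)\,\varepsilon_\alpha(b')
\quad\text{and}\quad
u(nm)=u(n)\,u(m)
\]
for $m\in\cM_{\alpha\beta}$ and $n\in\cM_{\beta\gamma}$. The first equation holds because $\theta_{\alpha\beta}$ is an intertwiner, and the second is \eqref{eq:morphism} evaluated on $p_\gamma\otimes n\otimes m$. Hence $u$ sends the basis of $\sV_c$ to a basis of $\varepsilon^*\sV_{c'}$ with structure constants $c$. By Lemma~\ref{lem:coboundary}, $c$ and $c'$ are equivalent.

\emph{The map is surjective.} Let $\sV$ have Morita class $A$. Cover $X$ by open sets $V_j$ with sections $\sigma_j:V_j\to Y$ and trivializations $\sigma_j^*\cA\cong V_j\times B_j$, and choose invertible $B_j$-$A$-bimodules $N_j$. The sections $\sigma_j$ and the constant bundles $V_j\times N_j$ define a standard presentation of $\sV$, with bimodule bundles $\cM_{jl}$. By Lemmas~\ref{lem:presentation} and~\ref{lem:cocycle}, it suffices to find a restriction of it that has a basis.

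Let $S_j\subseteq V_j$ be the supports of a partition of unity subordinate to $(V_j)$. They are closed, they form a locally finite family, and their interiors cover $X$. For each $x\in X$, choose $j(x)$ with $x$ in the interior of $S_{j(x)}$. Then choose an open neighbourhood $U_x\subseteq S_{j(x)}$ of $x$ so small that
\begin{enumerate}[(i)]
\item $U_x$ is disjoint from every $S_l$ that does not contain $x$, and
\item for each of the finitely many $l$ with $x\in S_l$, the bundle $\cM_{j(x)l}$ is defined and has a basis over $U_x$.
\end{enumerate}
Here (i) is possible by local finiteness, and (ii) by Lemma~\ref{lem:local}. If $U_x$ meets $U_{x'}$, then it meets $S_{j(x')}$, so $x\in S_{j(x')}$ by (i). By (ii), $\cM_{j(x)j(x')}$ has a basis over $U_x\cap U_{x'}$. Thus the restriction to the refinement $(U_x)_{x\in X}$ has a basis.
\end{proof}

\begin{remark}
The construction of $\sV_c$ involves no choices and commutes with pullback along smooth maps. Its product is
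\[
\underline A_{\varphi_{\beta\gamma}}\otimes\underline A_{\varphi_{\alpha\beta}}\to\underline A_{\varphi_{\alpha\gamma}},
\qquad b\otimes b'\mapsto b\,\varphi_{\beta\gamma}(b')\,a_{\alpha\beta\gamma}^{-1}.
\]
This is the 2-vector bundle assigned to $c$ in \cite[\S 4.2]{KLW21}, so our bijection agrees with the canonical one given there.
\end{remark}

\begin{remark}
If all gradings are omitted, the same proof classifies ungraded 2-vector bundles of Morita class $A$, provided that every ungraded invertible $A$-$A$-bimodule is isomorphic to some $A_\varphi$.
\end{remark}

\appendix

\section{Invertible bimodules are implementing}
\label{app}

For a $B$-$A$-bimodule $N$, let $I(N)\subseteq\Aut(B)\times\mathrm{GL}(N)\times\Aut(A)$ be the group of triples $(\psi,u,\chi)$ with $u$ even and $u(bna)=\psi(b)u(n)\chi(a)$. The bimodule $N$ is \emph{implementing} if the projections from $I(N)$ to $\Aut(B)$ and to $\Aut(A)$ are open maps. The following fact from \cite{KLW22} belongs to the foundations of the bicategory, and we include a proof for completeness. A related perturbation argument, phrased with projections, appears in \cite[\S 3]{Pen11}.

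\begin{lemma}
Every invertible $B$-$A$-bimodule $N$ is implementing.
\end{lemma}

\begin{proof}
Forgetting the gradings, classical Morita theory \cite[\S 18]{Lam99} says that $N$ is finitely generated and projective over $B$, and that every $B$-linear endomorphism of $N$ is right multiplication by a unique element of $A$. Choose homogeneous generators $n_j$ and $B$-linear maps $f_j:N\to B$ with $n=\sum_jf_j(n)n_j$. Taking the even part of this identity, we may assume that $f_j$ has the parity of $n_j$. For $\psi\in\Aut(B)$, put
\[
u_\psi(n):=\sum_j\psi(f_j(n))\,n_j.
\]
This map is even, depends continuously on $\psi$, and satisfies $u_\psi(bn)=\psi(b)u_\psi(n)$ and $u_{\id}=\id$. For $\psi$ near $\id$ it is therefore invertible. Conjugation by $u_\psi$ then preserves the $B$-linear endomorphisms, and so defines $\chi_\psi\in\Aut(A)$ with $u_\psi(na)=u_\psi(n)\chi_\psi(a)$. The map $\psi\mapsto(\psi,u_\psi,\chi_\psi)$ is a continuous local section of the homomorphism $I(N)\to\Aut(B)$ through the identity, so this homomorphism is open. Exchanging left and right gives the same for $I(N)\to\Aut(A)$.
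\end{proof}

\end{document}
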